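\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathrm{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\vr}{\leqslant_{vr}}
\newcommand{\leqs}{\leqslant}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Undistorted subgroups and virtual retracts]{Undistorted subgroups and virtual retracts in virtually special groups}
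\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the virtually compact special groups in which every finitely generated undistorted subgroup is a virtual retract. They are the ones containing neither $F_2\times F_2$ nor the right angled Artin group of the path with four vertices. In these groups every finite index overgroup of a virtual retract is again a virtual retract.

It follows that all quasiconvex subgroups of a virtually compact special hyperbolic group are virtual retracts, which answers a question of Minasyan. It also follows that property (LR) is a commensurability invariant of virtually compact special groups. This proves Minasyan's conjecture that finite index overgroups of limit groups have (LR).
\end{abstract}

\maketitle

\section{Introduction}
A subgroup $H$ of a group $G$ is a \emph{virtual retract}, written $H\vr G$, if the identity map of $H$ extends to a homomorphism $K\to H$, for some finite index subgroup $K\leqs G$ containing $H$. Following Long and Reid \cite{LR}, one says that $G$ has \emph{property (LR)} if this holds for every finitely generated $H\leqs G$.

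A virtual retract of a finitely generated group is \emph{undistorted}: it is finitely generated and quasi-isometrically embedded. Being undistorted clearly passes from a subgroup to its finite index overgroups. For retractions this is a delicate matter.

\begin{question}[{cf. \cite[Question 1.3]{Min21}}]\label{q:main}
Let $H\leqs A\leqs G$, where $H\vr G$ and $|A:H|<\infty$. When does it follow that $A\vr G$?
\end{question}

Minasyan \cite[Theorem 1.4]{Min21} proved that it does when $G$ is residually finite and $H$ is finitely generated and virtually abelian. He also showed that it fails in $G=H\wr\Z_2$ whenever $H$ is not virtually abelian \cite[Proposition 3.7]{Min21}, so for larger $H$ one has to restrict $G$. Recently he settled the case of virtually free groups, by proving that they have (LR) \cite{Min26}.

The largest known supply of virtual retractions comes from the special cube complexes of Haglund and Wise. It covers quasiconvex subgroups of compact special hyperbolic groups \cite{HW} and, by Chesebro, DeBlois and Wilton \cite{CDW}, relatively quasiconvex subgroups of compact special groups that are hyperbolic relative to abelian subgroups. If the ambient group is only \emph{virtually} compact special, however, these arguments retract onto a finite index subgroup of the given subgroup, and one is left with Question~\ref{q:main}.

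Our main result identifies the virtually compact special groups in which distortion is the only obstruction. Let $F_2$ be the free group of rank $2$, and let
\[L=\langle a,b,c,d \mid [a,b]=[b,c]=[c,d]=1\rangle .\]

\begin{thm}\label{thm:main}
For a virtually compact special group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] every undistorted subgroup of $G$ is a virtual retract of $G$;
\item[(ii)] $G$ has no subgroup isomorphic to $F_2\times F_2$ or to $L$.
\end{itemize}
\end{thm}

We denote by $\cN$ the class of virtually compact special groups satisfying (ii). Theorem~\ref{thm:main} gives the following answer to Question~\ref{q:main}.

\begin{cor}\label{cor:lift}
Let $H\leqs A\leqs G$, where $G$ is residually finite and $|A:H|<\infty$. Suppose that there is a homomorphism from $G$ to a group $Q\in\cN$ which maps $H$ isomorphically onto an undistorted subgroup of $Q$. Then $A\vr G$.

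In particular, if $G\in\cN$ and $H\vr G$ then $A\vr G$.
\end{cor}

By \cite[Lemma 4.1]{Min21}, the case of virtually abelian $Q$ is \cite[Theorem 1.4]{Min21}, which is one of the ingredients of our proof. Minasyan's example $F_2\wr\Z_2$ shows that $F_2\times F_2$ has to be excluded in Corollary~\ref{cor:lift}. So does $L$.

\begin{prop}\label{prop:L}
There are a group $G$ containing $L$ with index $2$ and subgroups $H\leqs A\leqs G$ such that $H$ is a retract of $L$ and $|A:H|=2$, but $A$ is not a virtual retract of $G$.
\end{prop}

The second sentence of the next corollary answers \cite[Question 11.2]{Min21}.

\begin{cor}\label{cor:hyp}
If $G$ is virtually compact special and hyperbolic relative to virtually abelian subgroups, then the virtual retracts of $G$ are precisely its relatively quasiconvex subgroups. In particular, every quasiconvex subgroup of a virtually compact special hyperbolic group is a virtual retract.
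\end{cor}

In view of \cite{Agol,Wise}, this applies to all geometrically finite subgroups of lattices in $\mathrm{Isom}(\mathbb H^3)$, with or without torsion.

Property (LR) does not always pass to finite index overgroups \cite[Proposition 1.7]{Min21}. Minasyan asked whether it does for finitely generated linear groups \cite[Question 11.3]{Min21}, and conjectured that it does for hyperbolic groups and for limit groups \cite[Conjectures 1.6 and 1.7]{Min26}.

\begin{cor}\label{cor:LR}
A virtually compact special group has {\rm(LR)} if and only if all of its finitely generated subgroups are undistorted. Hence {\rm(LR)} is a commensurability invariant of virtually compact special groups. In particular, finite index overgroups of limit groups and finitely generated one-relator groups with torsion have {\rm(LR)}.
\end{cor}

This proves the conjecture on limit groups. It settles the other two problems only for virtually compact special groups; see Section~\ref{sec:open}.

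The proof of Theorem~\ref{thm:main} rests on two further results, whose terminology is explained in Section~\ref{sec:back}. The first, proved in Section~\ref{sec:convex}, needs no assumption on the subgroups of $G$.

\begin{thm}\label{thm:convex}
Let $X$ be a virtually special cubulation of a group $G$. If $A\leqs G$ acts cocompactly on a convex subcomplex of $X$ then $A\vr G$.
\end{thm}

Here the whole of $G$ has to act on $X$. A virtually compact special group may have no cubulation at all, as the $(3,3,3)$ triangle group shows \cite{Hagen}. We overcome this in Section~\ref{sec:embed}, using the structure of groups in $\cN$ obtained in Section~\ref{sec:centr}.

\begin{thm}\label{thm:embed}
Every group in $\cN$ is a retract of a group admitting a virtually special cubulation.
\end{thm}

In Section~\ref{sec:undist} we deduce the implication (ii)$\Rightarrow$(i) of Theorem~\ref{thm:main} and the three corollaries. Section~\ref{sec:ex} contains the examples behind the converse implication and Proposition~\ref{prop:L}.

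\section{Background}\label{sec:back}
\subsection{Virtual retracts}
We write $\C_G(\cdot)$ for centralizers and $\rk(G)$ for the largest rank of a free abelian subgroup of $G$. A set is \emph{$G$-finite} if it is a union of finitely many $G$-orbits.

We use the following facts from \cite[Lemmas 2.2 and 3.2]{Min21} without reference. The relation $\vr$ is transitive. If $A\leqs B\leqs G$ and $A\vr G$ then $A\vr B$. A virtual retract of a residually finite group is separable, that is, an intersection of finite index subgroups.

A virtually compact special group $G$ is linear and residually finite, its abelian subgroups are finitely generated, and $\rk(G)<\infty$. Its abelian subgroups are virtual retracts \cite[Proposition 1.5, Corollary 1.6]{Min21}, and so they are undistorted.

\begin{lemma}\label{lem:abelian}
Let $Z$ be a normal abelian subgroup of a virtually compact special group $G$, and let $A\leqs G$. If $AZ/Z\vr G/Z$ then $A\vr G$.
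\end{lemma}

\begin{proof}
Since $Z\vr G$, there is a homomorphism from $G$ to a finitely generated virtually abelian group $V$ which is injective on $Z$ \cite[Lemma 4.1]{Min21}. Thus $G$ embeds in $V\times G/Z$. By \cite[Lemma 5.7]{Min21}, a subgroup of this product is a virtual retract provided that its projection is a virtual retract of $G/Z$.
\end{proof}

\subsection{Cube complexes}
All cube complexes will be finite-dimensional, and convex subcomplexes will be non-empty. We identify a CAT(0) cube complex $X$ with its vertex set, equipped with the edge-path metric $d$. We write $[x,y]$ for the union of the geodesics from $x$ to $y$, and $m(x,y,z)$ for the median. The median lies in a halfspace if and only if at least two of $x,y,z$ do. A map is \emph{combinatorial} if it sends each cube isomorphically onto a cube.

Let $Y\subseteq X$ be convex and let $\pi_Y:X\to Y$ be the nearest point projection. A hyperplane separates $x$ from $\pi_Y(x)$ if and only if it separates $x$ from $Y$. The map $\pi_Y$ is $1$-Lipschitz and preserves medians. If $Y'$ is also convex, then either a hyperplane separates $Y$ from $Y'$, or $\pi_Y(Y')=Y\cap Y'$. The convex hull of the $r$-neighbourhood of $Y$ lies within $r\dim X$ of $Y$.

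A \emph{subalgebra} of $X$ is a subset closed under $m$. A subset is \emph{connected} if it spans a connected subgraph. A connected subalgebra spans an isometrically embedded CAT(0) cube complex. Since $m$ is $1$-Lipschitz in each variable, a connected set generates a connected subalgebra. The next result is due to Bowditch and, independently, Fioravanti.

\begin{lemma}[{\cite[Proposition 4.1]{Fio}}]\label{lem:approx}
Let $U\subseteq X$. If $m(U,U,U)$ lies in a bounded neighbourhood of $U$, then so does the subalgebra generated by $U$.
\end{lemma}

A \emph{cubulation} of $G$ is a CAT(0) cube complex with a proper and cocompact action of $G$. A \emph{core} of $H\leqs G$ is a convex subcomplex on which $H$ acts cocompactly, and $H$ is \emph{convex-cocompact} if it has a core. For example, the carrier of a hyperplane is a core of its stabilizer. If $Y_1,Y_2$ are cores of $H_1,H_2$, then $\pi_{Y_1}(Y_2)$ lies in bounded neighbourhoods of both, so it is a core of $H_1\cap H_2$. In particular,
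\begin{equation}\label{eq:finite}
\text{if $H_1\cap H_2$ is finite, then only finitely many hyperplanes cross both $Y_1$ and $Y_2$.}
\end{equation}

\subsection{Special groups}
Let $\cA_\Gamma$ be the right angled Artin group of a finite graph $\Gamma$, and let $\cX_\Gamma$ be the universal cover of its Salvetti complex. The vertex set of $\cX_\Gamma$ is $\cA_\Gamma$. We call a cubulation $X$ of a group $K$ \emph{special} if it can be identified with a core of $K$ in $\cX_\Gamma$, for some embedding $K\leqs\cA_\Gamma$. By \cite{HW}, the groups with a special cubulation are the compact special groups. A cubulation of $G$ is \emph{virtually special} if it is a special cubulation of a finite index subgroup.

An element $g\in\cA_\Gamma\setminus\{1\}$ is \emph{irreducible} if the generators occurring in a cyclically reduced conjugate of $g$ do not span a join in $\Gamma$. In this case $\langle g\rangle$ is convex-cocompact \cite[Lemma 3.11]{Fio}. In general, the maximal join decomposition of this subgraph writes $g$ as a product of commuting irreducible \emph{components} $g_1,\dots,g_k$. If $g$ is cyclically reduced, Servatius' theorem \cite{Ser} states that
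\begin{equation}\label{eq:serv}
\C_{\cA_\Gamma}(g)=\langle r_1\rangle\times\dots\times\langle r_k\rangle\times\cA_\Lambda ,
\end{equation}
where $r_i$ is the maximal root of $g_i$, and $\Lambda$ consists of the generators adjacent to all those occurring in $g$. In particular, $\C(g^n)=\C(g)=\bigcap_i\C(g_i)$ for $n\ne0$. Two elements of $\cA_\Gamma$ either commute or freely generate a free group \cite{Bau}.

\subsection{Relative hyperbolicity}
Let $G$ be finitely generated and hyperbolic relative to a finite family of infinite subgroups. Their left cosets are the \emph{peripheral cosets}, and their conjugates are the \emph{maximal parabolic subgroups}. The latter are self-normalizing and have pairwise finite intersections. A \emph{relative geodesic} is a geodesic for the generating set obtained by adding the peripheral subgroups to a finite one. In the following standard facts, closeness refers to the ordinary word metric.

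\begin{itemize}
\item[(R1)] Each vertex of a relative geodesic is close to any quasigeodesic with the same endpoints, with a bound depending only on the quasigeodesic constants \cite[Lemma 8.8]{Hru}.
\item[(R2)] Each vertex on a side of a relative geodesic triangle is uniformly close to a vertex on another side \cite[Theorem 3.26]{Osin}.
\item[(R3)] Relative geodesics starting at the same element and ending in the same peripheral coset first meet this coset at uniformly close vertices (bounded coset penetration, see \cite[Section 3.3]{Osin}).
\item[(R4)] Undistorted subgroups are relatively quasiconvex. If $A$ is finitely generated and relatively quasiconvex, then its infinite intersections with maximal parabolic subgroups are undistorted in $A$ and fall into finitely many $A$-conjugacy classes (\cite[Theorems 1.5, 9.1]{Hru}, \cite[Proposition 2.29, Lemma 5.4]{Osin}).
\item[(R5)] An infinite subgroup either lies in a maximal parabolic subgroup or contains a non-parabolic element of infinite order (see \cite[Section 2.1]{OR}).
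\end{itemize}

\begin{thm}[{Oreg\'on-Reyes \cite[Theorem 1.2]{OR}}]\label{thm:OR}
Let $X$ be a cubulation of a group $G$ which is hyperbolic relative to $P_1,\dots,P_n$. If each $P_j$ has a core in $X$ which is a virtually special cubulation of $P_j$, then $X$ is virtually special.
\end{thm}

For $n=0$ this is Agol's theorem \cite{Agol}. We also use the case $n=1$, $P_1=G$, which says that virtual specialness does not depend on the choice of a core (see \cite[Section 2]{OR}).

\section{Retractions onto convex-cocompact subgroups}\label{sec:convex}
The proof below uses the canonical completion of Haglund and Wise \cite{HW}, in a form close to Shepherd's imitator construction \cite{She}. It goes back to the reflection arguments of Scott \cite{Scott} and Haglund \cite{Hag}, which are also used in \cite{Min26}. What we add is that the construction is equivariant when the group is allowed to permute the labels.

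\begin{proof}[Proof of Theorem \ref{thm:convex}]
Choose a finite index normal subgroup $K\lhd G$ such that $X$ is a core of $K\leqs\cA_\Gamma$ and all elements of $K$ have even exponent sum in each generator. We may assume that $G=KA$. Set $F=G/K$.

Label each edge of $X$ by the $K$-orbit of its dual hyperplane, and call two labels \emph{adjacent} if they contain crossing hyperplanes. Distinct edges at a vertex $x$ have distinct labels. Indeed, the only possible exception is a pair $(xs^{-1},x)$, $(x,xs)$ with $s$ a generator, but the parity of the exponent sum of $s$ at the initial vertex of an $s$-edge depends only on its label. Moreover, two edges at $x$ with adjacent labels correspond to distinct commuting generators, so they span a square.

Let $W$ be the right angled Coxeter group generated by the labels, in which adjacent labels commute. The group $F$ acts on $W$ by permuting the generators. For $x,y\in X$ let $w(x,y)\in W$ be the product of the labels along a path from $x$ to $y$. It does not depend on the path, as $X$ is simply connected. Fix a core $Y$ of $A$ and a vertex $o\in Y$. Then
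\[\theta:G\to W\rtimes F,\qquad \theta(g)=\bigl(w(o,go),gK\bigr),\]
is a homomorphism.

Let each label $s$ act on $Y$ by exchanging the endpoints of every edge of $Y$ labelled by $s$, and fixing all other vertices. If $s$ and $t$ are adjacent then, by convexity, every component of the subgraph of $Y$ formed by the edges labelled $s$ or $t$ is an edge or a square. Hence the two involutions commute, and we obtain an action of $W$ on the set $Y$. It satisfies $w(x,y)\cdot y=x$ for $x,y\in Y$. Together with the given action of $A$, it defines an action of $W\rtimes A$ on $Y$. Let $E$ be the stabilizer of $o$. Then $(w(o,ao),a)\in E$ for all $a\in A$.

The kernel $A\cap K$ of the epimorphism $q:W\rtimes A\to W\rtimes F$ acts on $Y$ freely and with finitely many orbits. Therefore $q$ is injective on $E$, and $q(E)$ has finite index in $W\rtimes F$. So $G_1=\theta^{-1}(q(E))$ has finite index in $G$ and contains $A$. The composition
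\[G_1\xrightarrow{\ \theta\ }q(E)\cong E\hookrightarrow W\rtimes A\longrightarrow A\]
restricts to the identity on $A$.
\end{proof}

\section{Centralizers in special groups}\label{sec:centr}
Throughout this section $X\subseteq\cX_\Gamma$ is a special cubulation of $K\leqs\cA_\Gamma$. For every $g\in K$ there is $x\in X$ such that $x^{-1}gx$ is cyclically reduced, because projecting to $X$ does not increase the displacement of $g$. So, after replacing $(K,X)$ by $(x^{-1}Kx,x^{-1}X)$, we can assume that $1\in X$ and that one chosen element of $K$ is cyclically reduced.

\subsection{Three lemmas on special cubulations}
The statements in this subsection are variations on known results, and we prove them in the form that we need. For the first, compare \cite[Section 3]{Fio}.

\begin{lemma}\label{lem:product}
{\rm(a)} Each component of an element of $K$ has a positive power in $K$.

{\rm(b)} Let $P$ be the centralizer in $K$ of a non-trivial abelian subgroup of $K$, and let $Z$ be the centre of $P$. There are a free abelian group $T$, a homomorphism $P\to T$ embedding $Z$ with finite index, and special cubulations $E$ of $T$ and $Y$ of $P/Z$, such that $P$ has a core in $X$ equivariantly isomorphic to $E\times Y$.
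\end{lemma}

\begin{proof}
(a) Assume that $1\in X$ and $g\in K$ is cyclically reduced. If $g_i$ is a component of $g$ then $g_i^n\in[1,g^n]\subseteq X$ for all $n$. Two of these vertices lie in the same $K$-orbit.

(b) Note that $P=\C_K(Z)$. Choose $z\in Z$ with the largest number of components, and assume that it is cyclically reduced and $1\in X$. Write its centralizer \eqref{eq:serv} as $T\times\cA_\Lambda$, where $T=\langle r_1,\dots,r_k\rangle$. If some $z'\in Z$ were not in $T$, then $z^nz'$ would have more components than $z$ for large $n$. Hence $Z\leqs T$, and it follows that $P=K\cap(T\times\cA_\Lambda)$ and $Z=K\cap T$. By (a), $|T:Z|<\infty$.

The convex hull $E$ of $T$ is the product of the convex hulls of the $\langle r_i\rangle$, so it is a core of $T$. It is also the convex hull of $Z$, so $E\subseteq X$. The intersection of $X$ with the convex subcomplex $E\times\cX_\Lambda$ is therefore of the form $E\times Y$. It is a core of $P$, and $Y$ is a core of $P/Z\leqs\cA_\Lambda$.
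\end{proof}

In (b), $P$ embeds in $T\times P/Z$ with finite index. Hence $\rk(P/Z)<\rk(P)$, and a finite index subgroup of $P/Z$ embeds in $P$.

The next lemma is of the type proved in \cite{Kob,CLM,KK}.

\begin{lemma}\label{lem:pingpong}
Let $g_1,\dots,g_k\in\cA_\Gamma$ be irreducible, with $\langle g_i\rangle\cap\langle g_j\rangle=\{1\}$ for $i\ne j$. Let $\Delta$ be the graph with vertices $v_1,\dots,v_k$ in which distinct $v_i,v_j$ are adjacent if $g_i,g_j$ commute. Then, for some $n\ge1$, the map $v_i\mapsto g_i^n$ embeds $\cA_\Delta$ in $\cA_\Gamma$ as an undistorted subgroup.
\end{lemma}

\begin{proof}
Let $\ell_i\subseteq\cX_\Gamma$ be an axis of $g_i$. A hyperplane crossing $\ell_i$ has a \emph{positive} side, which contains the attracting end. Fix one such positive side $\fh_i$. Translates of a hyperplane never cross, so $g_i\fh_i\subsetneq\fh_i$. For large $N$ put $n=2N$ and
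\[\fh(v_i)=g_i^N\fh_i,\qquad \fh(v_i^{-1})=\cX_\Gamma\setminus g_i^{-N}\fh_i .\]
Let $\cA_\Delta$ act through $v_i\mapsto g_i^n$. For each letter $s=v_i^{\pm1}$, the halfspaces $\fh(s)$ and $\fh(s^{-1})$ are disjoint and miss a fixed vertex $o$, and $s$ maps the complement of $\fh(s^{-1})$ onto $\fh(s)$. If $v_j$ is adjacent to $v_i$, then $g_j$ lies in the last factor of the centralizer \eqref{eq:serv} of $g_i$, so it preserves both halfspaces $\fh(v_i^{\pm1})$.

We claim that if $g_i$ and $g_j$ do not commute, then $\fh(v_i^{\pm1})\cap\fh(v_j^{\pm1})=\emptyset$ for large $N$. By symmetry we take both signs positive. By \eqref{eq:finite}, we can choose $e_i\in\ell_i$ so far along that every hyperplane $w$ separating $e_i$ from $g_ie_i$ has $\ell_j$ on its negative side. By \eqref{eq:finite} again, $w$ crosses only finitely many hyperplanes that cross $\ell_i$, so $\fh(v_i)$ is on the positive side of $w$ for large $N$. Choose $e_j\in\ell_j$ in the same way, and let $w'$ separate $e_j$ from $g_je_j$. If $y\in\fh(v_i)\cap\fh(v_j)$, then the four vertices $e_i$, $g_ie_i$, $g_je_j$, $y$ show that $w$ crosses $w'$. Now associate the element $xsx^{-1}$ to the hyperplane dual to an edge $(x,xs)$. This is well defined, and crossing hyperplanes give commuting elements. Since $g_i$ is a product of the elements associated to the hyperplanes $w$ and their inverses, and similarly for $g_j$ and the $w'$, we get $[g_i,g_j]=1$. This contradiction proves the claim.

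Induction on the length $|u|$ of $u\in\cA_\Delta$ now shows that $uo\in\fh(t)$ if and only if some geodesic word for $u$ begins with the letter $t$. Indeed, let $u=su'$ with $|u'|<|u|$. Then $u'o\notin\fh(s^{-1})$, so $uo\in\fh(s)$. This settles the cases when $t=s^{\pm1}$ or $t$ does not commute with $s$. For the remaining letters $t$, neither condition changes when $u$ is replaced by $u'$.

By equivariance, every halfspace of $\cX_\Delta$ is thus the preimage of a halfspace of $\cX_\Gamma$ under $u\mapsto uo$. Hence $d(o,uo)\ge|u|$ for all $u$.
\end{proof}

The third lemma is a version of the superconvex cores of \cite{SW,Wise}.

\begin{lemma}\label{lem:super}
Let $C\leqs K$ be malnormal and convex-cocompact. For every sufficiently large core $Y\subseteq X$ of $C$ there is $D$ such that $\pi_Y(\fh)$ has diameter at most $D$ for every halfspace $\fh$ of $X$ disjoint from $Y$.
\end{lemma}

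\begin{proof}
Let $n$ be the number of $K$-orbits in $X$, let $Y_0$ be a core of $C$, and let $Y$ be any core containing the $n$-neighbourhood of $Y_0$.

Suppose that $p\in C\setminus\{1\}$ stabilizes a hyperplane $w$. Let $y_0,\dots,y_l$ be a shortest path from $Y_0$ to the carrier of $w$. This path and its $p$-translate cross the same hyperplanes, namely those separating $Y_0$ from the carrier. Each of these therefore crosses every hyperplane separating $y_0$ from $py_0$. So $y_0^{-1}py_0$ commutes with $y_0^{-1}y_j$, which means that $y_j^{-1}py_j$ is independent of $j$. If $l\ge n$ then $y_j=ky_i$ for some $i<j$ and $k\in K$. This $k$ commutes with $p$, so it lies in $C$, contradicting $d(y_i,Y_0)\ne d(y_j,Y_0)$. Hence $l<n$, and $w$ crosses $Y$.

Now let $\fh$ be disjoint from $Y$. After enlarging $\fh$, we may assume that the carrier $N$ of its bounding hyperplane $w$ meets $Y$. Then $\pi_Y(\fh)\subseteq\pi_Y(N)=N\cap Y$. Each vertex of $N\cap Y$ is the origin of an edge dual to $w$. These oriented edges lie in distinct $C$-orbits, because $w$ has trivial stabilizer in $C$. So the size of the connected set $N\cap Y$ is bounded independently of $\fh$.
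\end{proof}

\subsection{The class $\cN$}
Every finite index subgroup of a right angled Artin group contains a copy of that group, generated by powers of the generators. Hence $\cN$ is closed under commensurability, and if $K\in\cN$ then the groups $P$ and $P/Z$ of Lemma~\ref{lem:product} are in $\cN$.

\begin{lemma}\label{lem:nested}
If $K\in\cN$, then for any commuting $b,c\in K$ one of $\C_K(b)$, $\C_K(c)$ contains the other. If $K\notin\cN$, then $K$ contains an undistorted copy of $F_2\times F_2$ or $L$.
\end{lemma}

\begin{proof}
Both $F_2\times F_2$ and $L$ contain commuting elements with incomparable centralizers. So it is enough to find an undistorted copy of one of them, given commuting $b,c\in K$ and elements $a\in\C_K(b)\setminus\C_K(c)$, $d\in\C_K(c)\setminus\C_K(b)$.

Choose non-commuting components $a'$ of $a$ and $c'$ of $c$, and non-commuting components $b'$ of $b$ and $d'$ of $d$. By Lemma~\ref{lem:product}.(a) we can replace them by powers lying in $K$. We have $[a',b']=[b',c']=[c',d']=1$. The four elements have distinct centralizers, so no two have a common non-trivial power. Their commutation graph is a path or a square, and Lemma~\ref{lem:pingpong} applies.
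\end{proof}

By a \emph{maximal centralizer} we mean a maximal member of $\{\C_K(g)\mid g\in K\setminus\{1\}\}$. Since $K$ is linear, every member of this family lies in a maximal one.

\begin{prop}\label{prop:relhyp}
Suppose that $K$ is a finite index normal subgroup of $G\in\cN$.
\begin{itemize}
\item[(a)] The maximal centralizers of $K$ are malnormal in $K$ and have pairwise trivial intersections.
\item[(b)] $G$ is relatively hyperbolic, with maximal parabolic subgroups the normalizers in $G$ of the non-cyclic maximal centralizers of $K$.
\end{itemize}
\end{prop}

The family in (b) is empty when $G$ is hyperbolic, and it may be $\{G\}$ when $K$ has non-trivial centre.

\begin{proof}
(a) Let $C=\C_K(a)$ be maximal. By Lemma~\ref{lem:nested}, $\C_K(g)\subseteq C$ for each $g\in C\setminus\{1\}$. If $g$ also lies in a maximal centralizer $\C_K(b)$, then $b\in\C_K(g)\subseteq C$, whence $\C_K(b)=C$. Consequently, if $k\in K$ and $kCk^{-1}\cap C\ne\{1\}$, then $kak^{-1}$ commutes with $a$. So $a,k$ do not freely generate a free group, and $k\in C$.

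(b) A non-cyclic maximal centralizer $C$ contains $\Z^2$, by Lemma~\ref{lem:product}.(b). By part (a) of that lemma it contains commuting irreducible elements $u,v$ without a common non-trivial power. Take $x\in X$ with $x^{-1}ux$ cyclically reduced, and let $\Lambda$ be given by \eqref{eq:serv} for this element. Then $v\in K\cap x\cA_\Lambda x^{-1}\subseteq\C_K(u)\subseteq C$. There are only finitely many $K$-conjugacy classes of subgroups $K\cap x\cA_\Lambda x^{-1}$ with $x\in X$, $\Lambda\subseteq\Gamma$. So, by (a), there are finitely many conjugacy classes of such $C$.

Genevois \cite[Theorem 1.4]{Gen} proved that a compact special group is hyperbolic relative to any finite almost malnormal family of convex-cocompact subgroups such that every non-cyclic abelian subgroup is conjugate into a member of the family. This gives the claim for $K$. The set of subgroups $C$ is invariant under conjugation by $G$, and the normalizer of $C$ meets $K$ in $C$. So the quasi-isometry $K\hookrightarrow G$ matches the peripheral cosets of $K$ bijectively, at uniformly bounded Hausdorff distance, with the left cosets of conjugacy representatives of the normalizers. The claim for $G$ follows from \cite[Theorems 5.1 and 8.5]{DS}.
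\end{proof}

\begin{prop}\label{prop:centre}
Let $K\in\cN$ have centre $Z$. If $H$ is undistorted in $K$, then $HZ/Z$ is undistorted in $K/Z$.
\end{prop}

\begin{proof}
We may assume that $Z\ne\{1\}$. As $Z$ is undistorted, the conclusion is equivalent to $HZ$ being undistorted in $K$. This holds if $H$ is abelian, so suppose that it is not. Then $Z'=\C_K(H)$ is abelian, because $K$ does not contain $F_2\times F_2$. The subgroup $\C_K(Z')$ is convex-cocompact, contains $H$ and has centre $Z'$. Moreover, $HZ$ is a direct factor of a finite index subgroup of $HZ'$. Thus we can replace $K$ by $\C_K(Z')$ and assume that $Z=\C_K(H)$.

Set $\ov K=K/Z\in\cN$ and $\ov H=HZ/Z$. Since $K$ embeds in $T\times\ov K$ with $T$ abelian, $\ov H$ has trivial centralizer in $\ov K$. By Proposition~\ref{prop:relhyp} and (R5), some $g\in\ov H\setminus\{1\}$ lies in a cyclic maximal centralizer of $\ov K$. Let $Y$ and $D$ be provided by Lemma~\ref{lem:super} for this centralizer, in a special cubulation of $\ov K$. Fix $o\in Y$. For $h\in\ov H$ let $|h|$ be the word length in $\ov H$, and let $\|h\|=d(o,ho)$.

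Lift $g$ to $\tilde g\in H$. For $h\in\ov H$, the element $\tilde h\tilde g^k\tilde h^{-1}$ is the same for all lifts $\tilde h\in K$ of $h$. So it belongs to $H$, and its length in $K$ is at most linear in $\|h\|+k$. As $H$ is undistorted, there is $\lambda$ with
\[|hg^kh^{-1}|\le\lambda(\|h\|+k)\quad\text{for all } h\in\ov H,\ k\ge1 .\]
Let $\mu$ be the maximum of $\|s\|$ over the generators $s$ of $\ov H$, and fix $k>(16\lambda\mu+1)D$.

Consider $h\in\ov H$ with $r=\|h\|$ large. There is a path $h^{-1}=h_0,h_1,\dots,h_l=g^kh^{-1}$ in the Cayley graph of $\ov H$ with $l\le2\lambda r$. Join the vertices $h_jo$ into a path of length at most $2\lambda\mu r$, and cut it into at most $16\lambda\mu+1$ pieces of length at most $r/4$. The projections of its endpoints to $Y$ differ by $g^k$, so they are at least $k$ apart. Hence the projection of some piece has diameter greater than $D$. No hyperplane separates this piece from $Y$, so it comes within $r/4$ of $Y$.

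Since $Y$ is $\langle g\rangle$-finite and $r$ is large, we obtain $j$ and $n\in\Z$ such that $h'=g^{-n}h_j$ satisfies $\|h'\|\le r/2$. Here $|n|\le\|g^n\|\le(2\lambda\mu+2)r$. The equality $h^{-1}=g^nh'(h_j^{-1}h_0)$ gives $|h|\le|h'|+\lambda'r$, with $\lambda'$ independent of $h$. Iterating, we get $|h|\le2\lambda'\|h\|+\mathrm{const}$.
\end{proof}

\section{An embedding theorem}\label{sec:embed}
Let $K$ be a compact special normal subgroup of finite index in $G$. Although $G$ need not act on a cubulation of $K$, it acts on a product of such cubulations.

\begin{defn}
A \emph{system} for $(G,K)$ is a finite non-empty family $(X_i)_{i\in I}$ of CAT(0) cube complexes, with an action of $G$ on $\bigsqcup X_i$, such that each $X_i$ has stabilizer $K$ and is a special cubulation of $K$. We set $\bX=\prod X_i$, and let $\Omega$ be the group of automorphisms of $\bigsqcup X_i$ generated by $G$ and $K^I$.
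\end{defn}

One obtains a system by inducing a special cubulation from $K$ to $G$. We have $G\leqs\Omega$ and $\Omega/K^I\cong G/K$, and $\bX$ is a cubulation of $\Omega$. Theorem~\ref{thm:embed} follows from the next statement, which is designed for induction.

\begin{prop}\label{prop:embed}
Suppose that $G\in\cN$, that $(X_i)_{i\in I}$ is a system for $(G,K)$, and that $S\subseteq\bX$ is $G$-finite. Then there are a $G$-invariant connected subalgebra $M\subseteq\bX$ containing $S$, a group $G^+$ with $G\vr G^+$, and a virtually special cubulation $M^+$ of $G^+$, such that:
\begin{itemize}
\item[(a)] $M$ embeds $G$-equivariantly in $M^+$ as a convex subcomplex;
\item[(b)] the inclusions $G\to\Omega$ and $M\to\bX$ extend to a homomorphism $\varphi:G^+\to\Omega$ and a $\varphi$-equivariant combinatorial map $M^+\to\bX$.
\end{itemize}
If $K$ has trivial centre, and $P_1,\dots,P_n$ represent the conjugacy classes of the maximal parabolic subgroups from Proposition~\ref{prop:relhyp}, then moreover
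\begin{itemize}
\item[(c)] $G^+$ is obtained by amalgamating $G$ with groups $P_1^+,\dots,P_n^+$ along $P_1,\dots,P_n$, each $P_j^+$ retracts onto $P_j$, and $G^+$ is hyperbolic relative to $P_1^+,\dots,P_n^+$.
\end{itemize}
\end{prop}

Fioravanti \cite{Fio} cubulated finite extensions by means of a subalgebra of a product, in the case when the extension coarsely preserves medians. In our situation it need not do so, and $M$ is only relatively cocompact, much as in the work of Hruska and Wise \cite{HruW}. The group $G^+$ closes up its non-compact parts. We need one more lemma.

\begin{lemma}\label{lem:fibre}
Let $X$ be a cubulation of a group $\Omega$ and let $Y\subseteq X$ be an invariant convex subcomplex. Let $N$ be a cubulation of a group $H$, and let $f:N\to Y$ be a combinatorial map, equivariant for some homomorphism $H\to\Omega$. Then
\[N'=\{(x,n)\in X\times N\mid\pi_Y(x)=f(n)\}\]
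is a cubulation of $H$, on which $(x,n)\mapsto x$ is combinatorial. It contains $N=\{(f(n),n)\}$ as a convex subcomplex, with projection $(x,n)\mapsto n$.
\end{lemma}

\begin{proof}
Extend $\pi_Y$ to the CAT(0) nearest point projection, which collapses in each cube the directions dual to hyperplanes missing $Y$. The topological fibre product is a cube complex. It has one cube, isomorphic to $c$, for each pair of cubes $c\subseteq X$, $c'\subseteq N$ with $\pi_Y(c)=f(c')$. A set of edges at $(x,n)$ spans a cube exactly when their images in $X$ are distinct and span a cube, and their non-degenerate images in $N$ span a cube. So the links are flag. Sliding $x$ towards $\pi_Y(x)$ is a deformation retraction onto $N$. Hence $N'$ is CAT(0).

The subcomplex $N$ is the preimage of $Y$, so it is locally convex. Being connected, it is convex. A geodesic from $x$ to $\pi_Y(x)$ lifts to a shortest path from $(x,n)$ to $N$, ending at $n$. Finally, $X$ lies in a bounded neighbourhood of $Y$, so the fibres of $N'\to N$ have bounded size, and $H$ acts properly and cocompactly.
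\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:embed}]
We use induction on $\rk(G)$. For each value of the rank we treat Case 1 before Case 2.

\medskip\noindent\underline{Case 1:} the centre $Z$ of $K$ is non-trivial.

Apply Lemma~\ref{lem:product}.(b), with $P=K$, for one index in each $G$-orbit in $I$, and translate by $G$. This gives cores $E_i\times Y_i\subseteq X_i$ and homomorphisms $K\to T_i$. The subcomplex $\bE\times\bY=\prod E_i\times\prod Y_i$ of $\bX$ is convex, and $\Omega$ acts on it factorwise. Let $\pi$ be the projection onto it. The family $(Y_i)$ is a system for $(G/Z,K/Z)$, with associated group $\Omega/Z^I$. Since $G/Z\in\cN$ has smaller rank, we can apply the proposition to this system and the image of $\pi(S)$ in $\bY$. We obtain $\ov M$, $\ov G^+$, $\ov M^+$ and $\ov\varphi$. Set
\[G^+=\{(\omega,h)\in\Omega\times\ov G^+\mid\omega Z^I=\ov\varphi(h)\},\qquad\varphi(\omega,h)=\omega ,\]
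and embed $G$ by $g\mapsto(g,gZ)$.

The group $G^+$ acts on $N=\bE\times\ov M^+$. Its finite index subgroup $\varphi^{-1}(K^I)$ embeds with finite index in $\prod T_i\times\ov G^+$, so $N$ is a virtually special cubulation of $G^+$. Also $G^+/Z^I\cong\ov G^+$, where the image $G/Z$ of $G$ is a virtual retract. Hence $G\vr G^+$ by Lemma~\ref{lem:abelian}.

Let $M^+$ be given by Lemma~\ref{lem:fibre} for the map $N\to\bE\times\bY\subseteq\bX$. It contains $N$ as a core of $G^+$, so it is virtually special by Theorem~\ref{thm:OR}. The set $M=\pi^{-1}(\bE\times\ov M)$ is a $G$-invariant subalgebra of $\bX$ containing $S$. The map $x\mapsto(x,\pi(x))$ identifies it, edges included, with the preimage of the convex set $\bE\times\ov M$ under the projection $M^+\to N$. So $M$ is convex in $M^+$, and in particular connected. Thus (a) and (b) hold.

\medskip\noindent\underline{Case 2:} $K$ has trivial centre.

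Let $\cP$ be the set of maximal parabolic subgroups of $G$, and fix $o\in\bX$. The stabilizer in $G$ of a pair $(P,i)\in\cP\times I$ is $P\cap K$, and there are finitely many orbits of pairs. So we can choose, $G$-equivariantly, cores $X_{P,i}\subseteq X_i$ of $P\cap K$ satisfying Lemma~\ref{lem:super} with a common constant $D$. Set $\bX_P=\prod_iX_{P,i}$ and $\pi_P=\pi_{\bX_P}$. We take the cores so large that $o\in\bX_{P_j}$ for all $j$, and we enlarge $S$ so that it is connected and contains $o$. Then
\[U=S\cup\bigcup_{P\in\cP}\bX_P\]
is connected and $G$-invariant, and so is the subalgebra $V$ that it generates. Below, ``close'' and ``bounded'' refer to constants depending only on these data.

Each map $g\mapsto(go)_i$ is a quasi-isometry $G\to X_i$, and intervals in $\bX$ are products of intervals. So (R1) gives:
\begin{equation}\label{eq:interval}
\text{if $v$ is a vertex of a relative geodesic from $g$ to $h$, then $vo$ is close to $[go,ho]$.}
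\end{equation}

\smallskip\noindent\emph{Step 1: the set $B_P=\pi_P\bigl(S\cup\bigcup_{Q\ne P}\bX_Q\bigr)$ is $P$-finite.}

We may assume that $P=P_j$. Given $g\in G$, let $p$ be the first vertex in $P$ of a relative geodesic from $g$ to $1$. By (R3) and \eqref{eq:interval}, $po$ is close to $[go,qo]$ for every $q\in P$. Applying $\pi_P$, we see that $po$ is close to $[\pi_P(go),qo]$. For any given $i$, we can choose $q$ so that the $i$-th factor of the latter interval is bounded. Hence $\pi_P(go)$ is close to $po$ in every coordinate.

As $S$ is close to $Go$ and each $\bX_Q$ meets $Go$, it remains to bound the diameter of $\pi_P(\bX_Q)$ for $Q\ne P$. We do this in each factor. If $X_{P,i}$ and $X_{Q,i}$ are disjoint, a hyperplane separates them and the bound is $D$. Otherwise the projection is their intersection. Since $K$ acts freely and $P\cap Q\cap K=\{1\}$, no two vertices of this intersection are both in the same $(P\cap K)$-orbit and in the same $(Q\cap K)$-orbit. So this connected set has bounded size.

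\smallskip\noindent\emph{Step 2: if a halfspace $\fh$ of $\bX$ misses $\bX_P$, then $\pi_P(\fh\cap U)$ has bounded diameter.}

The halfspace comes from some factor $X_i$, so the $i$-th coordinates of points of $\pi_P(\fh)$ are at most $D$ apart. By Step 1 the set $\pi_P(\fh\cap U)\subseteq B_P$ is close to $Go$, on which the $i$-th coordinate is a quasi-isometry.

\smallskip\noindent\emph{Step 3: $V$ lies in a bounded neighbourhood of $U$.}

By Lemma~\ref{lem:approx} it suffices to show that $y=m(y_1,y_2,y_3)$ is close to $U$ when $y_1,y_2,y_3\in U$. Suppose that $y_1\in\bX_P$ and $y\notin\bX_P$. A halfspace containing $y$ and missing $\bX_P$ contains $y_2$ and $y_3$, so $d(\pi_P(y_2),\pi_P(y_3))$ is bounded by Step 2. Replace $y_1$ by a point of $\bX_P\cap Go$. A hyperplane separating the new median from $y$ crosses $\bX_P$ and separates $y_2$ from $y_3$, so the median moves a bounded distance. A point of $S$ can simply be replaced by a nearby point of $Go$. Treating the three points in turn, we reduce to the case $y_k=g_ko$ with $g_k\in G$.

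Take a relative geodesic triangle with corners $g_1,g_2,g_3$. By (R2), the side $g_1g_2$ has equal or consecutive vertices $v,v'$ which are close to the sides $g_1g_3$ and $g_2g_3$ respectively. Either $v$ is close to $v'$, and we put $B=\{vo\}$, or they lie in one peripheral coset, and we let $B$ be a set $\bX_P$ containing $vo$ and $v'o$. By \eqref{eq:interval}, the convex set $B\subseteq U$ comes close to each of the three intervals $[y_k,y_l]$. Every hyperplane separating $y$ from $B$ separates one of these intervals from $B$. So $y$ is close to $B$.

\smallskip\noindent\emph{Step 4: $D_P=B_P\cup\pi_P(V\setminus\bX_P)$ is $P$-finite, and $V_0=V\setminus\bigcup_P\bX_P$ is $G$-finite.}

Let $y\in V\setminus\bX_P$, and let $\fh$ be a halfspace containing $y$ and missing $\bX_P$. For any halfspace $\fk$ containing $y$, the complement of $\fh\cap\fk$ is a union of two convex sets, hence a subalgebra. It omits $y$, so $\fh\cap\fk$ meets $U$. It follows that no hyperplane separates $\pi_P(y)$ from the non-empty set $\pi_P(\fh\cap U)\subseteq B_P$. By Step 2 the convex hull of this set is bounded, so $\pi_P(y)$ is close to $B_P$. This proves the first claim. By Step 3, each point of $V_0$ is close to $S$ or to some $D_P$, which proves the second.

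\smallskip\noindent\emph{Step 5: construction of $M$.}

The family $(X_{P_j,i})_{i\in I}$ is a system for $(P_j,P_j\cap K)$, and its associated group is naturally a subgroup of $\Omega$. We have $P_j\in\cN$ and $\rk(P_j)\le\rk(G)$, and $P_j\cap K$ has non-trivial centre. So we can apply Case 1 to this system and the set $D_{P_j}$, obtaining $M_j$, $P_j^+$ and $M_j^+$. For $P=gP_jg^{-1}$ put $M_P=gM_j$, so that $D_P\subseteq M_P\subseteq\bX_P$. Define
\[M=\{y\in V\mid\pi_P(y)\in M_P\text{ for all }P\in\cP\}.\]
This is a $G$-invariant subalgebra. By the definition of $D_P$ it contains $S$, and
\[M=V_0\cup\bigcup_PM_P,\qquad M\cap\bX_P=M_P .\]
A vertex of $V\setminus M$ lies in some $\bX_P\setminus M_P$. It is not in $D_P$, so all its neighbours in $V$ lie in $\bX_P$. Thus a path in $V$ leaves and re-enters $M$ through the same connected set $M_P$, which shows that $M$ is connected. Each $M_P$ is convex in $M$. An edge of $M$ contained in no $M_P$ has its endpoints in $V_0\cup\bigcup_PD_P$, so there are finitely many $G$-orbits of such edges.

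\smallskip\noindent\emph{Step 6: construction of $G^+$ and $M^+$.}

Since $D_{P_j}$ is $P_j$-finite and $P_j^+$ acts properly on $M_j^+$, the elements $p\in P_j^+$ with $pD_{P_j}\cap D_{P_j}\ne\emptyset$ form finitely many double cosets of $P_j$. The subgroup $P_j\vr P_j^+$ is separable. So, after passing to a finite index subgroup containing $P_j$, we may assume that $P_j^+$ retracts onto $P_j$ and that
\begin{equation}\label{eq:deep}
pD_{P_j}\cap D_{P_j}=\emptyset\ \text{ in } M_j^+,\quad\text{for all }p\in P_j^+\setminus P_j .
\end{equation}
Let $G^+$ be the amalgam described in (c). It retracts onto $G$, and it is hyperbolic relative to the $P_j^+$ by \cite[Theorem 0.1]{Dah}.

Over the Bass--Serre tree of this amalgam, glue the pieces $gM$ ($g\in G^+/G$) and $gM_j^+$ ($g\in G^+/P_j^+$) by identifying their common convex subcomplexes $gM_j$ ($g\in G^+/P_j$). The result is a CAT(0) cube complex $M^+$ with an action of $G^+$, in which all pieces are convex. So (a) holds, and the maps given by (b) for the $P_j^+$ assemble to give (b) for $G^+$. By Step 5, $G^+$ has finitely many orbits of vertices and edges in $M^+$.

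The pieces containing a given vertex $y$ form a subtree of the Bass--Serre tree. If it had diameter at least $5$, it would contain a path of five pieces whose middle one is, after translation, some $M_j^+$. Its neighbours on the path are $pM$ and $p'M$, where $p,p'\in P_j^+$ lie in different cosets of $P_j$. As $y$ also lies in the two outer pieces, and $M_j\cap M_Q\subseteq D_{P_j}$ for $Q\ne P_j$, we get $y\in pD_{P_j}\cap p'D_{P_j}$, contrary to \eqref{eq:deep}. So the subtree is bounded. The stabilizer of $y$ therefore preserves a piece containing $y$, and hence it is finite.

It follows that $M^+$ is locally finite and is a cubulation of $G^+$. It is virtually special by Theorem~\ref{thm:OR}.
\end{proof}

\section{Retractions onto undistorted subgroups}\label{sec:undist}
The next lemma follows the argument of \cite[Section 5]{CDW}, with Theorem~\ref{thm:convex} as the final step.

\begin{lemma}\label{lem:full}
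Let $G$ be a relatively hyperbolic group with a virtually special cubulation, and let $A\leqs G$ be finitely generated and relatively quasiconvex. Suppose that $A\cap P\vr P$ for every maximal parabolic subgroup $P$ with $A\cap P$ infinite. Then $A\vr G$.
\end{lemma}

\begin{proof}
Call $P$ \emph{deficient} for $A$ if $A\cap P$ is infinite and has infinite index in $P$. We use induction on the number of $A$-conjugacy classes of deficient subgroups, which is finite by (R4). If there are none, then $A$ is convex-cocompact by a theorem of Sageev and Wise \cite[Theorem 1.1]{SW}, and Theorem~\ref{thm:convex} applies.

Let $P$ be deficient. By Mart\'{\i}nez-Pedroza's theorem \cite[Theorem 1.1]{MP}, there is a finite subset of $P\setminus A$ with the following property. If $A\cap P\leqs R\leqs P$ and $R$ avoids this subset, then $A'=\langle A,R\rangle$ is relatively quasiconvex, $A'\cong A*_{A\cap P}R$, and each parabolic subgroup of $A'$ is conjugate in $A'$ into $A$ or $R$. Since $A\cap P\vr P$ is separable in $P$, we can choose $R$ to have finite index in $P$ and to retract onto $A\cap P$. Then $A'$ retracts onto $A$.

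The subgroup $P$ is not deficient for $A'$. So if $Q$ is deficient for $A'$, then after conjugating it in $A'$ we have $A'\cap Q=A\cap Q$. Thus $A'$ satisfies the hypotheses and has fewer classes of deficient subgroups. By induction $A'\vr G$, whence $A\vr G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(ii)$\Rightarrow$(i)}]
Let $A$ be an undistorted subgroup of $G\in\cN$, and let $K\lhd G$ be a compact special subgroup of finite index, with centre $Z$. Again we use induction on $\rk(G)$, treating the case $Z\ne\{1\}$ first.

If $Z\ne\{1\}$, then $AZ/Z$ is undistorted in $G/Z$, by Proposition~\ref{prop:centre} applied to $A\cap K$. By induction $AZ/Z\vr G/Z$, and so $A\vr G$ by Lemma~\ref{lem:abelian}.

Suppose that $Z=\{1\}$, and let $G^+$ be given by Proposition~\ref{prop:embed}. As $G\vr G^+$, the subgroup $A$ is undistorted, hence relatively quasiconvex, in $G^+$. Let $Q$ be a maximal parabolic subgroup of $G^+$ with $A\cap Q$ infinite. In the Bass--Serre tree, $A\cap Q$ fixes the path from the vertex of $G$ to the vertex of $Q$. In particular it fixes the first edge, so it lies in $P=gP_jg^{-1}$ for some $g\in G$ and some $j$. It follows that $Q=gP_j^+g^{-1}$ and $A\cap Q=A\cap P$.

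By (R4), $A\cap P$ is undistorted in $A$, hence in $G$, hence in $P$. Since $P\cap K$ has non-trivial centre and $\rk(P)\le\rk(G)$, the case already treated gives $A\cap P\vr P$. Moreover, $Q$ retracts onto $P$. Thus $A\cap Q\vr Q$, and Lemma~\ref{lem:full} shows that $A\vr G^+$. Therefore $A\vr G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lift}]
The kernel of $G\to Q$ meets $A$ in a finite group, which injects in some finite quotient $F$ of $G$. The resulting map $G\to Q\times F\in\cN$ is injective on $A$. The image of $A$ is undistorted, so it is a virtual retract by Theorem~\ref{thm:main}. Hence $A\vr G$ by \cite[Lemma 3.2.(ii)]{Min21}. For the last statement take $Q=G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
Centralizers of infinite order elements of $G$ are virtually abelian, so $G\in\cN$. Since all subgroups of the parabolic subgroups are undistorted, a subgroup of $G$ is relatively quasiconvex if and only if it is undistorted \cite[Theorems 1.4, 1.5 and Corollary 9.2]{Hru}.
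\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LR}]
Property (LR) implies that all finitely generated subgroups are undistorted. For the converse, by Theorem~\ref{thm:main} it is enough to note that $F_2\times F_2$ and $L$ have distorted finitely generated subgroups. In $F_2\times F_2$ one can take a subgroup with unsolvable membership problem \cite{Mih}. In $L$, the substitution $h=bc$ shows that $L=F\rtimes\langle b\rangle$, where $F$ is free on $a,h,d$, and $b$ centralizes $a,h$ and conjugates $d$ to $hdh^{-1}$. The element $b^n(ad)^nb^{-n}$ has length greater than $2n^2$ in $F$.

The absence of distorted finitely generated subgroups is a commensurability invariant. Limit groups and finitely generated one-relator groups with torsion are virtually compact special \cite{Wise}. The former have (LR) by \cite{Wil}. The latter have finite index subgroups with (LR), by results of Haglund, Wise and Linton (see \cite[Section 1]{Min26}).
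\end{proof}

\section{The two excluded groups}\label{sec:ex}

\begin{lemma}\label{lem:poison}
Each of the groups $F_2\times F_2$ and $L$ has an undistorted subgroup which is not a virtual retract.
\end{lemma}

\begin{proof}
The example in $F_2\times F_2$ is the well-known Stallings--Bieri group. Let $F_2=\langle x,y\rangle$, and let $H$ consist of the pairs $(u,v)$ in which $u$ and $v$ have the same exponent sum $k$ in $x$. Such a pair is the product of the word $u$ evaluated at $(x,x),(y,1)$ and the word $x^{-k}v$ evaluated at $(x,x),(1,y)$. So $H$ is undistorted. As $H$ is normal, the kernel of a virtual retraction onto $H$ would centralize it. This is impossible, because $H$ has infinite index and trivial centralizer.

Now consider the Bass--Serre tree of $L=\langle a,b,c\rangle*_{\langle b,c\rangle}\langle b,c,d\rangle$. The centre of each vertex stabilizer is generated by a conjugate of $b$ or $c$, and every non-trivial power of this element fixes exactly the ball of radius $1$ about the vertex. So the elements attached to distinct vertices have no common non-trivial power, and they commute exactly when the vertices are adjacent. Lemma~\ref{lem:pingpong}, applied to six consecutive vertices, gives an undistorted copy in $L$ of
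\[B=\langle x_1,\dots,x_6\mid[x_i,x_{i+1}]=1,\ i=1,\dots,5\rangle .\]
Let $H\leqs B$ be generated by $p=x_1$, $q=x_2x_3$, $r=x_4x_5$ and $s=x_6$.

Split a freely reduced word in these letters into maximal blocks $u(p,q)$ and $v(r,s)$, and rewrite the blocks as $u(x_1,x_3)x_2^e$ and $v(x_4,x_6)x_5^f$. Each rewritten block is geodesic. A block of the first kind contains $x_1$ or $x_2$, and these commute with none of $x_4,x_5,x_6$. Symmetrically, a block of the second kind contains $x_5$ or $x_6$. So letters from different blocks cannot be brought together and cancelled, and the new word is geodesic in $B$. It is at least as long as the original one. Thus $H$ is free on $p,q,r,s$ and undistorted.

Suppose that $\rho$ is a retraction onto $H$ of a finite index subgroup of $B$, and choose $n\ge1$ so that this subgroup contains all $x_i^n$. The element $\rho(x_2^n)$ commutes with $p$ and $q$, so it is trivial, and $\rho(x_3^n)=q^n$. Similarly $\rho(x_4^n)=r^n$. But $x_3$ and $x_4$ commute, while $q^n$ and $r^n$ do not. So $H$ is not a virtual retract of $B$, nor of $L$.
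\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(i)$\Rightarrow$(ii)}]
If $G\notin\cN$, then $G$ contains an undistorted copy of $F_2\times F_2$ or $L$, by Lemma~\ref{lem:nested}. The subgroup of this copy given by Lemma~\ref{lem:poison} is undistorted in $G$ and is not a virtual retract of $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L}]
Let $G=L\rtimes\langle\alpha\rangle$, where the involution $\alpha$ exchanges $a$ with $d$ and $b$ with $c$. The elements $h=bc$ and $t=da^{-1}$ do not commute, so they freely generate a subgroup $H$. The assignment $a\mapsto t^{-1}$, $b\mapsto1$, $c\mapsto h$, $d\mapsto1$ defines a retraction $L\to H$. Since $\alpha$ fixes $h$ and inverts $t$, the subgroup $A=H\langle\alpha\rangle$ contains $H$ with index $2$.

Suppose that $\rho$ is a retraction onto $A$ of a finite index subgroup of $G$. Choose $n\ge1$ so that $\rho(b^n)$ and $\rho(c^n)$ are defined and lie in $H$. They commute with $h$, so they equal $h^k$ and $h^l$, where $k+l=n$. Conjugation by $\alpha$ shows that $k=l$, so $k\ne0$. Now $c^n$ commutes with $tb^nt^{-1}=db^nd^{-1}$. Hence $h^k$ commutes with $th^kt^{-1}$ in the free group $H$, a contradiction.
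\end{proof}

\section{Open problems}\label{sec:open}
Our arguments depend on cubulations, and they do not settle \cite[Question 11.3]{Min21} or \cite[Conjecture 1.6]{Min26} in full. By Corollary~\ref{cor:LR}, the latter would follow from a positive answer to the next question.

\begin{question}
Is every hyperbolic group with (LR) virtually compact special?
\end{question}

Theorem~\ref{thm:main} cannot be extended beyond the class $\cN$, but we do not know whether the same is true of Theorem~\ref{thm:embed}.

\begin{question}
Is every virtually compact special group a retract of a group with a virtually special cubulation?
\end{question}

\end{document}
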